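\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}

\begin{document}

\title[Three-dimensional Hadamard matrices]{Three-dimensional Hadamard matrices of all large even orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that three-dimensional Hadamard matrices exist for every even
order $v\ge 10^{40}$. The same follows for every higher dimension. We also
give a direct construction for the orders $2q$, where $q$ is any odd prime power.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a set of size $v$ and let $H:X^n\to\{-1,1\}$. Fixing one coordinate
in all possible ways gives $v$ \emph{layers} of $H$. If these are pairwise
orthogonal, whichever coordinate is chosen, then $H$ is an
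\emph{$n$-dimensional Hadamard matrix of order $v$}. For $n=2$ this is an
ordinary Hadamard matrix. One calls $H$ \emph{proper} if fixing any $n-2$
coordinates always leaves an ordinary Hadamard matrix.

The notion goes back to Shlichta~\cite{PS79}. Yang~\cite{YY86} showed that
proper matrices exist for the same orders as ordinary ones, so their existence
is the subject of the Hadamard conjecture; see~\cite{EKLO} for its present
state. Without propriety, the only known restriction on an order $v>1$ is that
it must be even. Yang, Niu and Xu \cite[Questions 5, 6 and 12, p.~419]{YNX10}
asked which even orders occur in dimension three, and whether all of them occur
in higher dimensions. Dimension three is the decisive case, because of the
following result \cite[Theorem~6.1.5]{YNX10}.

\begin{theorem}\label{dimup}
If there is an $n$-dimensional Hadamard matrix of order $v$, then there is an
$(n+1)$-dimensional one of order $v$.
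\end{theorem}

Few three-dimensional examples with $v\equiv 2\pmod 4$ are known. The orders
$2\cdot 3^k$ are treated in~\cite{YNX10}. Kr\v{c}adinac, Pav\v{c}evi\'{c} and
Tabak~\cite{KPT23} obtained the orders $q+1$ for all odd prime powers $q$.
Bahmanian and Suda extended this to the order of any conference
matrix~\cite{BS26a}, and then found an example of order $22$~\cite{BS26b}.
A conference matrix of order $v\equiv 2\pmod 4$ can exist only if $v-1$ is a sum
of two squares, so these results reach a set of such orders of density zero.

We show that all but finitely many even orders occur. More precisely,
$n$-dimensional Hadamard matrices exist for all $n\ge 3$ and all even
$v\ge 10^{40}$ (Theorem~\ref{main}). This includes the multiples of $4$ for which
no ordinary Hadamard matrix is known. We do not settle all of the smaller orders.

Section~\ref{sec2} contains a short construction for the orders $2q$, with $q$ an
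odd prime power. In Section~\ref{sec3} we add a border to a matrix obtained from
Yang's product construction, and deduce the main theorem. The orders that remain
open are discussed in Section~\ref{sec4}.

\section{A construction over finite fields}\label{sec2}

A \emph{cube} is a function $H:X^3\to\{-1,1\}$. We write
$H_x=H(x,\cdot,\cdot)$ and call the vectors $H(\cdot,y,z)$ its \emph{lines}. Put
$$\Gamma(H)=\big[\langle H_x,H_{x'}\rangle\big]_{x,x'\in X}
=\sum_{y,z}H(\cdot,y,z)\,H(\cdot,y,z)^T,$$
where $\langle\cdot,\cdot\rangle$ is the entrywise inner product. Thus $H$ is
Hadamard if and only if $\Gamma$ is diagonal for $H$ and for its two \emph{shifts},
obtained by permuting the coordinates cyclically. For Kronecker products we have
$\Gamma(H\otimes H')=\Gamma(H)\otimes\Gamma(H')$, so products of Hadamard cubes
are Hadamard.

We denote the entrywise product by $\circ$, the all-one vector by $\one$, and
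the all-one matrix by $J$. For a symmetric $\pm1$ matrix $B$, the product
construction of~\cite{YY86} is
$$Y_B(x,y,z)=B(x,y)B(y,z)B(z,x).$$
It satisfies $\Gamma(Y_B)=BB^T\circ BB^T$, and its line at $(y,z)$ is, up to sign,
the entrywise product of columns $y$ and $z$ of $B$. Let
$S_t=[(-1)^{\xi\cdot\eta}]$ be the Sylvester matrix indexed by $\F_2^t$, with
columns $\chi_\eta$.

We use four Hadamard cubes of order $2$, indexed by $a,b,c\in\F_2$:
\begin{align*}
E&=Y_{S_1}=(-1)^{ab+bc+ca}, & E_1&=(-1)^{ab+ac+c},\\
E_2&=(-1)^{bc+ba+a}, & E_3&=(-1)^{ca+cb+b}.
\end{align*}
Let $q$ be an odd prime power. Since $q-2$ is odd, there is a function
$\phi:\F_q\setminus\{0,1\}\to\{-1,1\}$ whose values sum to $-1$. Define a cube on
$\F_q\times\F_2$ by specifying its $2\times2\times2$ block at each
$(x,y,z)\in\F_q^3$:
\begin{equation}\label{affine}
H[x,y,z]=\begin{cases}
E, & \text{if } x=y=z,\\
E_1, & \text{if } y=z\ne x,\\
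E_2, & \text{if } z=x\ne y,\\
E_3, & \text{if } x=y\ne z,\\
\phi\big(\frac{x-y}{z-y}\big)E, & \text{otherwise.}
\end{cases}
\end{equation}
As in~\cite{KPT23}, a doubly transitive group reduces the verification to a single
computation.

\begin{theorem}\label{twoq}
For every odd prime power $q$, the cube~\eqref{affine} is a three-dimensional
Hadamard matrix of order $2q$.
\end{theorem}

\begin{proof}
A shift of~\eqref{affine} has the same form, with the values of $\phi$ permuted.
It is therefore enough to show that $\Gamma(H)$ is diagonal. View $\Gamma(H)$ as
a $q\times q$ array of $2\times2$ blocks. All blocks of $H$ are Hadamard, so the
diagonal blocks of $\Gamma(H)$ equal $4q^2I$. The cube is invariant under the
affine group of $\F_q$, so the off-diagonal blocks all equal one matrix $Z$. Adding
all the blocks gives
$$4q^3I+q(q-1)Z=\sum_{y,z}\Sigma_{yz}\Sigma_{yz}^T,
\qquad \Sigma_{yz}=\sum_x H[x,y,z],$$
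where $\Sigma_{yz}$ is read as a $2\times4$ matrix with rows indexed by $a$.

Let $\epsilon=(1,-1)^T$. If $y\ne z$, then
$\Sigma_{yz}=E_2+E_3-E=(-1)^{a+b+bc}$, and the summand is $4\epsilon\epsilon^T$.
If $y=z$, then $\Sigma_{yz}=E+(q-1)E_1$ has columns $q\one$, $-q\one$,
$q\epsilon$ and $-(q-2)\epsilon$, and the summand is
$4q^2I-4(q-1)\epsilon\epsilon^T$. There are $q(q-1)$ summands of the first kind
and $q$ of the second. The total is $4q^3I$, so $Z=0$.
\end{proof}

Kronecker products of these cubes and copies of $E$ give the following.

\begin{corollary}\label{omega}
Let $k$ be odd and let $j$ be at least the number of distinct prime divisors
of $k$. Then there is a Hadamard cube of order $2^jk$.
\end{corollary}

\section{The bordering construction}\label{sec3}

We write $A\doteq B$ if $A-B$ is diagonal. The basic tool is to negate a few
entries of a cube. Suppose that a cube of order $v$ has $v$ lines equal to $\pm w$,
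and negate one entry in each of them, at a different position each time. These
lines then contribute $(v-4)ww^T+4I$ instead of $vww^T$, so
\begin{equation}\label{flip}
\Gamma \text{ changes by } 4I-4ww^T.
\end{equation}
This identity for $J-2I$ is classical. A negated diagonal occurs in the cubes
of~\cite{KPT23,BS26a}, and Young~\cite{CY26} uses $J-2I$ to construct partial
Hadamard matrices.

Until Theorem~\ref{border} we fix a symmetric Hadamard matrix $W_0$ of order $h$,
a power of two $g=2^t$, and a number $r=2s$ with $s$ odd. We put $u=2gh$ and
$N=u/32$, and assume that
\begin{equation}\label{hyp}
g\ge 2^{16}h^2,\qquad r\ge g,\qquad u\ge 320\,r\log_2 r.
\end{equation}
After changing signs symmetrically, we may assume that $\one$ is a column of $W_0$.
Let $W=S_{t+1}\otimes W_0$, indexed by
$U=\F_2\times\F_2^t\times\{1,\ldots,h\}$. Let $R=\Z_s\times\F_2$, and for
$k=(j,a)\in R$ put $\bar k=(j,a+1)$. We denote by $\Pi$ the permutation matrix of
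$k\mapsto\bar k$.

We shall construct a cube $C$ on $U$, a shift-invariant cube $\Theta$ on $R$,
Hadamard matrices $M_k$ indexed by $U$, and vectors $\ell_{kl}\in\{-1,1\}^U$,
where $k,l\in R$. They define a cube $H$ on the disjoint union $U\cup R$. It equals
$C$ on $U^3$ and $\Theta$ on $R^3$, and for $x,y\in U$
\begin{equation}\label{def}
\begin{aligned}
H(k,x,y)=H(x,y,k)=H(y,k,x)&=M_k(x,y),\\
H(x,k,l)=H(k,l,x)=H(l,x,k)&=\ell_{kl}(x).
\end{aligned}
\end{equation}
The border will have the symmetries
\begin{equation}\label{sym}
M_{\bar k}=M_k^T,\qquad \ell_{l\bar k}=-\ell_{kl}.
\end{equation}

\begin{lemma}\label{cond}
Assume~\eqref{sym}. Then $H$ is Hadamard if the following conditions hold for $C$
and for both of its shifts:
\begin{enumerate}
\item[(a)] $\Gamma(C)+\sum_{k,l}\ell_{kl}\ell_{kl}^T\doteq0$;
\item[(b)] $\langle C_x,M_k\rangle+\sum_{l,m}\Theta(k,l,m)\ell_{lm}(x)=0$
for $x\in U$, $k\in R$;
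\item[(c)] for distinct $k,k'\in R$,
$$\langle\Theta_k,\Theta_{k'}\rangle+\langle M_k,M_{k'}\rangle
+\sum_l(\ell_{lk}\cdot\ell_{lk'}+\ell_{kl}\cdot\ell_{k'l})=0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Shifting $H$ shifts $C$ and changes nothing else, so we need only consider
$\Gamma(H)$. Its $U\times U$ block is the matrix in (a) plus
$\sum_k(M_kM_k^T+M_k^TM_k)=2ruI$. The off-diagonal entries of its $R\times R$ block
are the sums in (c). Its entry at $(x,k)$ is the sum in (b) plus the $x$-coordinate
of
$$\sum_l M_l\ell_{lk}+\sum_l M_l^T\ell_{kl}.$$
Replacing $l$ by $\bar l$ in the second sum and using~\eqref{sym} turns it into the
negative of the first.
\end{proof}

We begin with $C$. Let $\rho=\left[\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right]$.
Call a matrix indexed by $U$ \emph{admissible} if each of its $2\times2$ blocks,
obtained by varying the first $\F_2$-coordinate of the row and of the column, is
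$\pm\rho$ or $\pm\rho^T$. Sums over $w$ below run over the columns of $W$.

\begin{lemma}\label{lemC}
For every integer $\kappa$ with $12\le\kappa\le gh$ there are a cube $C$ on $U$
and integers $0\le\nu_w\le64h$ with $\sum_w\nu_w=4\kappa+1$, such that $C$ and both
of its shifts satisfy
$$\Gamma(C)\doteq-4\sum_w\nu_w\,ww^T,\qquad
\langle C_x,M\rangle=-2W(x,x)M(x,x)$$
for all $x\in U$ and all admissible $M$.
\end{lemma}

\begin{proof}
Let $d$ be the power of two with $16h\le d<32h$, and write
$G=\F_2^t=G_1\times G_2$ with $|G_2|=d$. Write $\kappa=3d^2b_0+b$ with
$12\le b<3d^2+12$, and $b=3b_1+7b_2$, where all $b_i\ge0$. Then
$$3b_0\le gh/d^2\le|G_1|/16,\qquad b\le2^{12}h^2\le|G|/16.$$
Choose $b_0$ subgroups of order $4$ in $G_1$ with pairwise trivial intersections,
and let $A$ be the set of their non-zero elements. Then choose $b_1$ subgroups of
order $4$ and $b_2$ subgroups of order $8$ in $G$, with pairwise trivial
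intersections and disjoint from $A\times G_2$. This can be done greedily. At each
step we must avoid a set of non-zero elements making up at most $1/8$ of the group,
and a random subgroup of order $4$ or $8$ contains fewer than one of them on average.

We modify the Hadamard cube $Y_{S_t\otimes W_0}$. Let $K\le G$ be one of the chosen
subgroups. Identifying it with $\F_4$ or $\F_8$, we find an automorphism $\theta$
of $K$ such that $1+\theta$ is also an automorphism. For every
$\alpha\in K\setminus\{0\}$, negate all entries
$$\big((\xi,x),(\eta,x),(\zeta,x)\big)\quad\text{with}\quad
\eta+\zeta=\alpha,\quad \zeta+\xi=\theta\alpha.$$
For fixed $\alpha$ these entries lie on $gh$ different lines, all equal to
$\pm w_\alpha$, where $w_\alpha=\chi_\alpha\otimes\one$. Each position occurs once.
By~\eqref{flip}, off the diagonal $\Gamma$ changes by
$-4\sum_{\alpha\in K\setminus\{0\}}w_\alpha w_\alpha^T$. The same holds for both
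shifts, because $\theta\alpha$ and $(1+\theta)\alpha$ also run through
$K\setminus\{0\}$.

For a chosen subgroup $K\le G_1$, write the cube as the Kronecker product of a cube
on $G_1\times\{1,\ldots,h\}$ and a cube on $G_2$, and perform the same operation
in the first factor. The second factor has
$\Gamma=d^2I=d\sum_{\beta\in G_2}\chi_\beta\chi_\beta^T$. Hence the off-diagonal
change is $-4d\sum w_\alpha w_\alpha^T$, summed over
$\alpha\in(K\setminus\{0\})\times G_2$.

In each of the three directions, different subgroups modify different lines. The
changes therefore add up. The resulting cube $D$ and its shifts satisfy
$$\Gamma(D)\doteq-4\sum_{\alpha\ne0}c_\alpha w_\alpha w_\alpha^T,
\qquad c_\alpha\in\{0,1,d\},\qquad\sum_\alpha c_\alpha=\kappa.$$
Now $\Gamma(E)=4I=2(\one\one^T+\epsilon\epsilon^T)$. So in $\Gamma(E\otimes D)$ each
$\alpha\neq0$ gives two columns $w$ of $W$ with $\nu_w=2c_\alpha\le64h$.

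The lines of $E\otimes D$ and of its shifts at positions $(y,y)$ have not been
modified, so they equal $\pm\one$. Let $C$ be $E\otimes D$ with all entries
$(x,x,x)$ negated. By~\eqref{flip} this adds $\nu_{\one}=1$, and the first claim
follows. Both layers of $E$ are orthogonal to $\rho$ and $\rho^T$. Hence every
layer of $E\otimes D$ is orthogonal to every admissible matrix. The entry at
$(x,x,x)$ was $W(x,x)$ before it was negated, which gives the second claim.
\end{proof}

\begin{lemma}\label{lemL}
Let $\mu_w$ be integers with $1\le\mu_w\le s/8$ and $\sum_w\mu_w=s^2$. Let $\Omega$
be a set of at least $s$ columns of $W$. Then there are vectors $\ell_{kl}$
satisfying~\eqref{sym} such that $\ell_{kk}\in\pm\Omega$ for all $k$,
$$\sum_{k,l}\ell_{kl}\ell_{kl}^T=4\sum_w\mu_w\,ww^T,$$
and for $k\ne k'$
$$\sum_l(\ell_{lk}\cdot\ell_{lk'}+\ell_{kl}\cdot\ell_{k'l})=-4u\,\Pi(k,k').$$
\end{lemma}

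\begin{proof}
The map $(k,l)\mapsto(l,\bar k)$ splits $R\times R$ into $s^2$ orbits of size $4$.
Projecting to $\Z_s$, we regard them as the edges of a multigraph with one loop at
every vertex and two edges between any two vertices. An orbit that is not a loop
has its four positions in different rows and in different columns.

List the edges in rounds. The first round consists of the loops at
$0,1,-1,2,-2,\ldots$, and has centre $0$. Then, for $j=0,1,\ldots,2s-1$, comes the
round with centre $j$, consisting of the edges $\{j-i,j+i\}$ for
$i=1,\ldots,(s-1)/2$. Any run of at most $s/8$ consecutive edges is vertex-disjoint.
Within one round this is clear. The last $s/8$ edges of a round have their ends at
cyclic distance more than $(s-1)/2-s/8$ from its centre, while the first $s/8$ edges
of the next round have theirs within $s/8+1$ of that point.

Cut the list into runs of lengths $\mu_w$, taking the columns in $\Omega$ first.
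On each orbit in the run belonging to $w$, put the vectors $w,-w,w,-w$ in cyclic
order. Only the last claim needs checking. Two vectors in the same row or column
of the array are orthogonal unless they belong to the same loop. On a loop we have
$\ell_{kk}=\ell_{\bar k\bar k}=-\ell_{k\bar k}=-\ell_{\bar kk}$, and this
contributes $-4u$ for $k'=\bar k$.
\end{proof}

The next lemma uses the familiar device of placing Hadamard matrices side by side,
as in de Launey and Gordon~\cite{dLG01}. Much stronger asymptotic results are
known~\cite{CY26}, but we want an explicit bound. We use Paley's
theorem~\cite{RP33} that $2(q+1)$ is the order of a Hadamard matrix for every
prime power $q\equiv1\pmod4$.

\begin{lemma}\label{partial}
If $m\ge2$, $4\mid L$ and $L\ge5m\log_2m$, then there is an $m\times L$ matrix over
$\{-1,1\}$ with orthogonal rows.
\end{lemma}

\begin{proof}
Let $2^e$ be the least power of two with $2^e\ge m$. For $2\le j<e$, the numbers
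$2^{j-1}(5^i+1)$, $i\ge0$, are orders of Hadamard matrices and are congruent to
$2^j$ modulo $2^{j+1}$. The first is less than $m$ and consecutive ratios are less
than $5$, so one of them, say $h_j$, lies in $[m,5m)$. For $j=2,\ldots,e-1$ in turn,
subtract $h_j$ from $L$ if this is needed to make the remainder divisible by
$2^{j+1}$. What is left is a non-negative multiple of $2^e$. Thus $L$ is a sum of
Hadamard orders, each at least $m$. Take $m$ rows of each matrix and concatenate.
\end{proof}

The cube $\Theta$ will not be Hadamard. Instead, we arrange that its defect is a sum
of three entrywise products, which the matrices $M_k$ can cancel.

\begin{lemma}\label{lemT}
There are a shift-invariant cube $\Theta$ on $R$, signs $\sigma_k=\sigma_{\bar k}$,
and matrices $P_i,Q_i\in\{-1,1\}^{R\times N}$, $i=1,2,3$, with the following
properties.
\begin{enumerate}
\item[(i)] If the vectors $\ell_{kl}$ satisfy~\eqref{sym}, then
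$$\sum_{l,m}\Theta(k,l,m)\ell_{lm}=-2\sigma_k\ell_{kk}.$$
\item[(ii)] The matrices $X_i=P_iP_i^T\circ Q_iQ_i^T$ satisfy
$X_i(\bar k,\bar k')=X_i(k,k')$ and
$$\Gamma(\Theta)-4u\Pi+128(X_1+X_2+X_3)\doteq0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=2^{11}\gamma+\lambda$ with $2^{11}<\lambda<2^{12}$. Partition $\Z_s$ into
classes numbered $0,\ldots,\gamma$, where class $0$ has size $\lambda$ and the
others have size $2^{11}$. For $k=(j,a)\in R$, let $[k]$ be the number of the class
of $j$. Let $T$ be a Sylvester matrix of order $f$ with $\gamma+1\le f<2(\gamma+1)$,
indexed by $0,\ldots,f-1$ so that column $0$ is $\one$. Put
$$B(k,l)=T([k],[l]),\qquad \tau_i(k)=T([k],i),\qquad
\Delta=\sum_{i=1}^\gamma\tau_i\tau_i^T.$$
Then $BB^T=2\lambda J+2^{12}\Delta$, so
$$\Gamma(Y_B)=4\lambda^2J+\Delta\circ(2^{14}\lambda J+2^{24}\Delta).$$
The line of $Y_B$ at $(l,m)$ is $\pm\one$ whenever $[l]=[m]$.

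As $\lambda$ is odd, we can write $\lambda^2-1=12e+512b$ with $0\le e<128$ and
$0<b<2^{15}$. Identify each class with a cyclic group, and in it take the ordered
triples
$$(j,j',j'')=(j,\;j+e+i,\;j+3e+2i),\qquad 1\le i\le e,$$
for all $j$ in the class. The differences $e+i$, $2e+i$, $3e+2i$ are all distinct,
and they are less than half the size of the class. Hence two points lie in at most
one triple, and each point lies in $3e$ triples. For every triple, negate the entries
\begin{align*}
&\big((j,a),(j',a'),(j'',a'')\big)\quad\text{with } a+a'+a''=0,\\
&\big((j,a),(j'',a''),(j',a')\big)\quad\text{with } a+a'+a''=1
\end{align*}
of $Y_B$, together with their cyclic shifts. Call the result $\Theta'$. Let $\Theta$
be $\Theta'$ with all entries $(k,k,k)$ negated. It is shift-invariant.

Both $Y_B$ and the set of entries negated in forming $\Theta'$ are invariant under
$(k,l,m)\mapsto(k,m,\bar l)$. By~\eqref{sym} we get
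$\sum_{l,m}\Theta'(k,l,m)\ell_{lm}=0$. This proves (i), with $\sigma_k=B(k,k)$.

The entries negated in passing from $Y_B$ to $\Theta$ lie on different lines, all
equal to $\pm\one$. Each $k$ is the first coordinate of exactly $12e+1$ of them.
By~\eqref{flip},
$$\Gamma(\Theta)\doteq 2^{11}bJ+\Delta\circ(2^{14}\lambda J+2^{24}\Delta).$$
Since $4u=128N$, claim (ii) follows if
\begin{align*}
P_1P_1^T&\doteq-4\Delta, & Q_1Q_1^T&\doteq32\lambda J+2^{15}\Delta,\\
P_2P_2^T&\doteq-4J, & Q_2Q_2^T&\doteq4bJ,\\
P_3P_3^T&\doteq4J, & Q_3Q_3^T&\doteq\tfrac N4\,\Pi.
\end{align*}

By~\eqref{hyp} we have $16\mid N$, $r\ge2^{16}$ and $N\ge10r\log_2r$. In particular
$N-16r\ge5r\log_2r$. By Lemma~\ref{partial}, a matrix with $r$ rows and at most
$16r$ columns, their number divisible by $4$, can be extended to $N$ columns without
changing the inner products of distinct rows.

For $Q_1$, $Q_2$ and $P_3$ we extend the matrices consisting of the indicated numbers
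of copies of $\one$ and of the $\tau_i$. They have $32\lambda+2^{15}\gamma\le16r$,
$4b\le16r$ and $4$ columns.

For $P_1$ and $P_2$, assign to the elements $k\in R$ distinct rows of
$T\otimes S_{13}$, the row of $k$ having first index $[k]$. This is possible because
fewer than $2^{13}$ elements of $R$ have any given class. We obtain a matrix with
orthogonal rows and $2^{13}f\le4r$ columns, among them
$\one,\tau_1,\ldots,\tau_\gamma$. Delete $\tau_1,\ldots,\tau_\gamma$ for $P_1$, or
$\one$ for $P_2$. Then put four copies side by side and extend.

For $Q_3$, use Lemma~\ref{partial} to find an $s\times(N/4)$ matrix with orthogonal
rows, and give its row $j$ to both $(j,0)$ and $(j,1)$. Then append an
$r\times(3N/4)$ matrix with orthogonal rows.
\end{proof}

We can now assemble the cube.

\begin{theorem}\label{border}
Suppose that there is a symmetric Hadamard matrix of order $h$. Let $g$ be a power
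of two, $u=2gh$ and $r\equiv2\pmod4$. If~\eqref{hyp} holds, then there is a
three-dimensional Hadamard matrix of order $u+r$.
\end{theorem}

\begin{proof}
Write $W=S_5\otimes V$, where $V=S_{t-4}\otimes W_0$ has order $N$. Accordingly,
write the points of $U$ as $x=(a,i,\beta,y)$, with $a\in\F_2$, $i,\beta\in\F_2^2$
and $1\le y\le N$. Put $\delta(x)=(-1)^{a+i\cdot i+\beta\cdot\beta}$, so that
$W(x,x)=\delta(x)V(y,y)$. Let $\Omega$ consist of the vectors
$x\mapsto\delta(x)z(y)$, where $z$ is a column of $V$. These are $N\ge s$ columns
of $W$.

Since $s$ is odd and $4\mid u$, we can write
$$s^2=\mu u+4\kappa+1,\qquad 12\le\kappa<12+u/4.$$
By~\eqref{hyp} we have $s^2>2u$, $s\le u/16$ and $s\ge2^{10}h$. Hence $\mu\ge1$
and $\mu+64h\le s/8$. Take $C$ from Lemma~\ref{lemC}. Take the vectors $\ell_{kl}$
from Lemma~\ref{lemL}, with $\mu_w=\mu+\nu_w$. As $\sum_www^T=uI$, condition (a)
of Lemma~\ref{cond} holds. Take $\Theta$, $\sigma_k$, $P_i$, $Q_i$ from
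Lemma~\ref{lemT}.

We define $M_k$ as a generalised Kronecker product, of the kind used
in~\cite{PD04}:
$$M_k\big((a,i,\beta,y),(a',i',\beta',y')\big)
=(-1)^{\beta\cdot i'+\beta'\cdot i}\,A_k^{ii'}\big((a,y),(a',y')\big).$$
Here the $A_k^{ii'}$ are Hadamard matrices of order $2N$, chosen so that
\begin{equation}\label{transp}
A_{\bar k}^{i'i}=(A_k^{ii'})^T.
\end{equation}
Then $M_{\bar k}=M_k^T$. Moreover, $M_k$ is Hadamard. In the inner product of two
rows, the sum over $\beta'$ vanishes unless their indices $i$ agree. In that case
the sum over $(a',y')$ vanishes unless their indices $(a,y)$ agree, and then the sum
over $i'$ vanishes unless their indices $\beta$ agree. We also have
$$\langle M_k,M_{k'}\rangle=16\sum_{i,i'}\langle A_k^{ii'},A_{k'}^{ii'}\rangle.$$

For $p,q\in\{-1,1\}^N$, let $V[p,q]=V\circ pq^T$. This is a Hadamard matrix, and
$\langle V[p,q],V[p',q']\rangle=(p\cdot p')(q\cdot q')$. Order $\F_2^2$, and number
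the six pairs $i<i'$ by $m=1,\ldots,6$. For $m=4,5,6$, let $P_m=Q_m$ be an
$r\times N$ matrix over $\{-1,1\}$ with orthogonal rows. For the $m$-th pair put
$$A_k^{ii'}=\rho\otimes V[P_m(k,\cdot),Q_m(k,\cdot)],$$
and define $A_k^{i'i}$ by~\eqref{transp}. For $k\ne k'$, these blocks contribute to
$\langle M_k,M_{k'}\rangle$ the amount
$$64\sum_{m=1}^3\big(X_m(k,k')+X_m(\bar k,\bar k')\big)=128\sum_{m=1}^3X_m(k,k').$$

It remains to define the blocks with $i=i'$. Let $k=(j,0)$. Since
$\ell_{kk}\in\pm\Omega$, there is a vector $z_j\in\{-1,1\}^N$ with
$-\sigma_k\ell_{kk}(x)=\delta(x)z_j(y)$. Choose distinct columns $p_j$ of $V$ for
$j\in\Z_s$, put
$$A_k^{ii}=\rho\otimes V[p_j,\;p_j\circ z_j],$$
and define $A_{\bar k}^{ii}$ by~\eqref{transp}. The $p_j$ are pairwise orthogonal
and $\langle\rho,\rho^T\rangle=0$. So these blocks contribute nothing to
$\langle M_k,M_{k'}\rangle$ for any $k\ne k'$. Condition (c) now follows from
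Lemma~\ref{lemL} and Lemma~\ref{lemT}(ii).

Finally, every $M_k$ is admissible. For $k=(j,0)$ we have
$M_k(x,x)=V(y,y)z_j(y)$, and therefore
$$W(x,x)M_k(x,x)=-\sigma_k\ell_{kk}(x).$$
Neither side changes when $k$ is replaced by $\bar k$. By Lemma~\ref{lemC} we get
$\langle C_x,M_k\rangle=2\sigma_k\ell_{kk}(x)$, for $C$ and for both of its shifts.
Together with Lemma~\ref{lemT}(i), this is condition (b).
\end{proof}

To choose the parameters we need two known facts. First, for every odd prime $p$
there is a symmetric Hadamard matrix of order $2(p+1)$. For $p\equiv1\pmod4$ it is
Paley's type~II matrix. For $p\equiv3\pmod4$, Paley's type~I matrix~\cite{RP33}
becomes symmetric when its rows are permuted by $x\mapsto-x$, and we take its
Kronecker product with $S_1$. Second, by a theorem of Dusart
\cite[Corollary~5.5]{PD18}, for every $y\ge468\,991\,632$ there is a prime in the
interval
\begin{equation}\label{dusart}
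\left(y,\;y+\frac{y}{5000\ln^2y}\right].
\end{equation}

\begin{theorem}\label{main}
For every even $v\ge10^{40}$ and every $n\ge3$ there is an $n$-dimensional Hadamard
matrix of order $v$. If $v\equiv2\pmod4$, it suffices that $v\ge2^{110}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{dimup} we may assume that $n=3$. First let $v\equiv2\pmod4$ and
$v\ge2^{110}$. Let $g$ be the power of two with $2^{14}v^2\le g^3<2^{17}v^2$, and
put $x=v/(4g)$. Then $g\ge2^{18}x^2$ and $v<2^{23}x^3$. In particular $x>2^{29}$.
Let $p$ be the largest prime with $p\le x-2$, and put
$$h=2(p+1),\qquad u=2gh,\qquad r=v-u=4g(x-p-1).$$
Then $r\equiv2\pmod4$ and $r\ge g$. Also $h\le2x$, so $g\ge2^{16}h^2$.

By~\eqref{dusart} we have $p>468\,991\,632$. Applying~\eqref{dusart} with $y=p$ gives
$$x-p-1<1+\frac{p}{5000\ln^2p}<\frac{p}{2500\ln^2p}.$$
Hence $r/u<1/(2500\ln^2p)$. On the other hand,
$$\log_2r<23+3\log_2x<4\log_2x<7\ln p.$$
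It follows that $320\,r\log_2r<u$. Thus~\eqref{hyp} holds, and
Theorem~\ref{border} gives a Hadamard cube of order $v$.

Now let $v=2^jk\ge10^{40}$, with $k$ odd and $j\ge1$. If $k>2^{109}$, take the
Kronecker product of a Hadamard cube of order $2k$ and $j-1$ copies of $E$.
Otherwise $j\ge24$, because $v>2^{132}$. The product of the first $24$ odd primes
exceeds $2^{109}$, so $k$ has fewer than $24$ distinct prime divisors, and
Corollary~\ref{omega} applies.
\end{proof}

\section{Concluding remarks}\label{sec4}

Theorem~\ref{main} leaves only finitely many even orders undecided, in all dimensions
$n\ge3$ at once. We expect that every even order occurs, but we have not proved this.
The bound $10^{40}$ has not been optimised. It is large because~\eqref{hyp} requires
the border to be much smaller than $u$, while $h$ must be much smaller than $g$.

For small orders Theorem~\ref{twoq} is the useful result. It recovers the order $22$
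of~\cite{BS26b}. It also gives the orders $34$, $58$, $94$ and $106$, for which no
conference matrix exists. Every order $v\equiv2\pmod4$ with $2<v<66$ has the form $2q$
or $q+1$ with $q$ an odd prime power. The order $66$ is covered by~\cite{BS26a} and
Gritsenko's conference matrix~\cite{OG21}. To our knowledge, the smallest even order
for which no three-dimensional Hadamard matrix is known is now $70$.

\end{document}
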